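\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\rf}{\par\noindent\hangindent2.3em\hangafter1 }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\allowdisplaybreaks
\begin{document}

\begin{center}
{\Large HONG'S WHITE NOISE TEST UNDER OPTIMAL MOMENT,\\[4pt]
DEPENDENCE AND BANDWIDTH CONDITIONS}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

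Portmanteau statistics with a growing number $m_n$ of lags are known to keep their normal limit when the noise is uncorrelated but dependent. The general results of this kind require eight moments, rapidly decaying dependence and a restricted range of $m_n$. We prove the limit theorem under four moments and summable physical dependence measures, for every bandwidth with $m_n\to\infty$ and $m_n\le n$. The usual normalization is correct if and only if $m_n/n\to0$, and we find the correct one in the remaining range. Neither the moment exponent nor the summability condition can be weakened. For geometrically weak dependence and $m_n\asymp n^\beta$, we show that the critical moment exponent is $\max\{8/(2+\beta),4\beta/(2-\beta)\}$, which can be as small as $2\sqrt2$. The test is also justified for residuals of ARMA and FARIMA models with unknown mean.

\section{Introduction}

Let $\{u_t\}$ be a stationary process with mean zero, variance $\sigma^2>0$, autocovariances $R_u(j)$ and autocorrelations $\rho_u(j)$. We consider tests of the white noise hypothesis
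\[H_0:\ \rho_u(j)=0\ \text{ for all } j\ne0 .\]
Given $u_1,\dots,u_n$ with average $\bar u$, put $\hat R_u(j)=n^{-1}\sum_{t=j+1}^n(u_t-\bar u)(u_{t-j}-\bar u)$ and $\hat\rho_u(j)=\hat R_u(j)/\hat R_u(0)$. For a fixed number $m$ of lags, the statistic $n\sum_{j\le m}\hat\rho_u^2(j)$ of Box and Pierce (1970) is asymptotically $\chi^2(m)$ when the $u_t$ are independent and identically distributed (iid). This generally fails when they are only uncorrelated [Romano and Thombs (1996), Francq et al.\ (2005)].

Hong (1996) let the number of lags grow. For a kernel $K$ and a bandwidth $m_n$, his statistic is
\[T_n=\sum_{j=1}^{n-1}w_j\hat\rho_u^2(j),\qquad w_j=K^2(j/m_n).\]
For iid data with four moments and $1/m_n+m_n/n\to0$, he proved that
\begin{equation}\label{eq:hong}
\frac{nT_n-C_n(K)}{\sqrt{2D_n(K)}}\to_D N(0,1),
\end{equation}
where $C_n(K)=\sum_{j<n}(1-j/n)w_j$ and $D_n(K)=\sum_{j<n}(1-j/n)(1-(j+1)/n)w_j^2$. Hong and Lee (2003) extended this to martingale differences. Shao (2011), whose paper is our starting point, discovered that the limit persists for general dependent white noise. He assumed geometric-moment contraction of order eight, a compactly supported kernel, $\log n=o(m_n)$ and $m_n=o(n^{1/2})$, and he noted that his argument did not seem to work with fewer moments.

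The strongest general result we know of is due to Xiao and Wu (2014). For the truncated kernel they require eight moments, $m_n=O(n^\beta)$ with $\beta<1$, and $\sum_kk^6\delta_8(k)<\infty$, where $\delta_p(k)$ is the physical dependence measure of Wu (2005). Their theorem also covers correlated series. Bhattacharjee et al.\ (2021) reduced the number of moments to four for specific models, including various GARCH models. Guay et al.\ (2013) studied a data-driven bandwidth under more than twelve moments.

One would like (\ref{eq:hong}) to hold under Hong's own moment and bandwidth conditions, with independence replaced by the basic short memory condition $\sum_k\delta_4(k)<\infty$. We prove this, for correlated series as well, and show that none of the three conditions can be improved. We then determine what happens outside two of them. When $m_n$ is proportional to $n$, the limit is normal with a larger variance. When the fourth moment is infinite, (\ref{eq:hong}) survives in an explicit window of bandwidths. The main tool is an $\LL^1$ inequality for weighted sums of products of sample covariances (Proposition~\ref{prop:main}). It takes the place of the variance bounds that call for eight moments.

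We write $\|\xi\|_p=(\E|\xi|^p)^{1/p}$ and $\|\xi\|=\|\xi\|_2$ for random variables, and $|c|_p$ for the $\ell^p$ norm of an array $c$. The constants $C,c>0$ may change from line to line. Section~\ref{sec:obs} treats observed series and Section~\ref{sec:unobs} treats residuals. Section~\ref{sec:con} concludes, and Section~\ref{sec:tech} contains the proofs.

\section{When the noise is observable}\label{sec:obs}

We assume throughout that
\begin{equation}\label{eq:causal}
u_t=\Phi(\dots,\eps_{t-1},\eps_t),
\end{equation}
where the $\eps_t$ are iid and $\Phi$ is measurable. Let $(\eps_t')$ be an independent copy of $(\eps_t)$, and let $u_k^*$ be $u_k$ with $\eps_0$ replaced by $\eps_0'$. Following Wu (2005), put
\[\delta_p(k)=\|u_k-u_k^*\|_p,\qquad \Theta_p(u)=\sum_{k\ge0}\delta_p(k).\]
The process satisfies geometric-moment contraction, GMC$(p)$, if $u_t\in\LL^p$ and replacing all $\eps_s$, $s\le0$, by $\eps_s'$ changes $u_k$ by $O(r^k)$ in $\LL^p$ for some $r<1$. This implies $\delta_p(k)=O(r^k)$.

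\begin{assumption}\label{as:K}
The kernel $K$ is continuous at $0$ and almost everywhere on $[0,\infty)$, $K(0)=1$, and $|K(x)|\le C(1+x)^{-b}$ for some $b>1/2$.
\end{assumption}

\begin{assumption}\label{as:u}
$u_t\in\LL^4$ and $\Theta_4(u)<\infty$.
\end{assumption}

Assumption~\ref{as:K} allows the truncated, Bartlett, Parzen, Daniell and quadratic spectral kernels. Define $\tau^2=\sigma^{-4}\sum_{k\in\Z}\cov(u_0^2,u_k^2)$, $g_t=\sum_{j<t}w_j+\sum_{j\le n-t}w_j$, and
\[E_n(K)=\frac1{n^2}\sum_{j,h=1}^{n-1}w_jw_h(n-j-h)_+,\qquad
F_n(K)=\frac1{n^2}\sum_{t=1}^n\{g_t-2C_n(K)\}^2 .\]

\begin{theorem}\label{th:null}
Suppose that Assumptions~\ref{as:K} and \ref{as:u} hold, $m_n\to\infty$ and $m_n\le n$. Under $H_0$,
\[\frac{nT_n-C_n(K)}{\{2D_n(K)+4E_n(K)+\tau^2F_n(K)\}^{1/2}}\to_DN(0,1).\]
In particular, (\ref{eq:hong}) holds if and only if $m_n/n\to0$.
\end{theorem}

\begin{remark}
Shao (2011) centers by $m_n\int_0^\infty K^2$. If $K$ has compact support and bounded variation, then
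$C_n(K)=m_n\int_0^\infty K^2-(m_n^2/n)\int_0^\infty xK^2(x)\,dx+O(1)$.
His form of the theorem therefore holds exactly when $m_n=o(n^{2/3})$.
\end{remark}

\begin{remark}
The proof uses only the properties (\ref{eq:w}) of the weights. For $m_n=o(n)$, the weights $w_j={\bf 1}(j\le m_n)(n+2)/(n-j)$ of Ljung and Box (1978) have these properties. So their test, with $\chi^2(m_n)$ critical values, has the correct asymptotic level whenever $1/m_n+m_n/n\to0$. At the other extreme, if all $w_j=1$, then $F_n=0$ and
\[\sqrt n\Big(\sum_{j=1}^{n-1}\hat\rho_u^2(j)-\frac12\Big)\to_DN(0,4/3)\]
for every white noise satisfying Assumption~\ref{as:u}. For Gaussian series, the sum over all lags was studied by Deo and Chen (2000).
\end{remark}

Theorem~\ref{th:null} is a special case of a result for correlated series. Put
\begin{gather*}
\mu_n=\frac1n\sum_{j=1}^{n-1}w_j\sum_{h\in\Z}(n-j-|h|)_+\rho_u^2(h),\qquad
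\nu=\sum_{k\in\Z}\Big\{\sum_{h\in\Z}\rho_u(h)\rho_u(k-h)\Big\}^2,\\
v_n=\var\Big(\frac1{n\sigma^2}\sum_{t=1}^n\Big\{g_t\sum_{h\in\Z}\rho_u(h)u_tu_{t-h}-2\mu_nu_t^2\Big\}\Big).
\end{gather*}

\begin{theorem}\label{th:gen}
Suppose that Assumptions~\ref{as:K} and \ref{as:u} hold, $m_n\to\infty$ and $m_n\le n$. Whether or not $H_0$ holds,
\[\frac{n\sum_{j<n}w_j\{\hat\rho_u(j)-(1-j/n)\rho_u(j)\}^2-\mu_n}{[\nu\{2D_n(K)+4E_n(K)\}+v_n]^{1/2}}\to_DN(0,1).\]
Moreover, $D_n(K)\asymp m_n$ and $E_n(K)+v_n=O(m_n^2/n)$.
\end{theorem}

If $\sum_h|h|^{1/2}\rho_u^2(h)<\infty$, then $\mu_n=C_n(K)\sum_h\rho_u^2(h)+o(m_n^{1/2})$. Thus Theorem~\ref{th:gen} contains Xiao and Wu's (2014) limit theorem for sums of squared autocorrelations.

Next we show that no nonsummable bound on the dependence measures would be enough, even with all moments finite.

\begin{theorem}\label{th:dep}
Suppose that Assumption~\ref{as:K} holds. Let $\gamma_k\ge0$ and $\sum_k\gamma_k=\infty$. There is a white noise (\ref{eq:causal}) with all moments finite and $\delta_p(k)\le C_p\gamma_k$ for all $p\ge1$, $k\ge2$, and there is a bandwidth with $1/m_n+m_n/n\to0$, such that the left side of (\ref{eq:hong}) tends to $+\infty$ in probability.
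\end{theorem}

The last result of this section gives the number of moments needed at each polynomial bandwidth. Let
\[p^*(\beta)=\max\Big\{\frac8{2+\beta},\ \frac{4\beta}{2-\beta}\Big\},\qquad0<\beta<1 .\]

\begin{theorem}\label{th:mom}
Suppose that Assumption~\ref{as:K} holds, $K$ has compact support and $m_n\asymp n^\beta$ with $0<\beta<1$.

(a) If $u_t$ is a GMC$(p)$ white noise with $p>p^*(\beta)$, then (\ref{eq:hong}) holds.

(b) If $p<p^*(\beta)$, there is a martingale difference sequence $u_t=\Phi(\eps_{t-1},\eps_t)\in\LL^p\cap\LL^2$ for which the left side of (\ref{eq:hong}) is not bounded in probability.
\end{theorem}

Since $p^*(\beta)\to4$ at both ends of $(0,1)$, the exponent four in Theorem~\ref{th:null} is optimal. The minimum of $p^*$ is $2\sqrt2$, attained at $\beta=2\sqrt2-2$.

\begin{example}
Consider the GARCH(1,1) model $u_t=s_t\eps_t$, $s_t^2=\alpha_0+\alpha_1u_{t-1}^2+\beta_1s_{t-1}^2$, with centered $\eps_t\in\LL^p$, $p\ge2$. Iterating the recursion and using $|s-s'|^2\le|s^2-s'^2|$ shows that GMC$(p)$ holds if $\E(\alpha_1\eps_0^2+\beta_1)^{p/2}<1$. For the Gaussian ARCH(1) model, eight moments require $\alpha_1<105^{-1/4}\approx0.31$. Theorem~\ref{th:null} allows $\alpha_1<3^{-1/2}\approx0.58$. Theorem~\ref{th:mom} with $p=3$ allows $\alpha_1\le0.73$ when $2/3<\beta<6/7$.
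\end{example}

\section{When the noise is unobservable}\label{sec:unobs}

Let $B$ be the backward shift, and suppose that we observe the stationary solution of
\[(1-B)^d\phi(B)(Y_t-\mu)=\psi(B)u_t .\]
Here $\phi$ and $\psi$ are polynomials of given degrees with $\phi(0)=\psi(0)=1$, and the true polynomials have no zeros in $|z|\le1$. In the ARMA model, $d=0$ is known and $\theta$ is the vector of coefficients. In the FARIMA model, $\theta$ also includes $d$, whose true value is $d_0\in(0,1/2)$. Write $(1-z)^d\phi(z)/\psi(z)=\sum_{k\ge0}e_k(\theta)z^k$. Given an estimator $\hat\theta_n$ of the true value $\theta_0$, define
\[\hat u_t=\sum_{k=0}^{t-1}e_k(\hat\theta_n)(Y_{t-k}-\hat\mu),\qquad T_{1n}=\sum_{j=1}^{n-1}w_j\hat\rho_{\hat u}^2(j),\]
where $\hat\mu$ is either $\mu$ or the sample mean $\bar Y_n$.

\begin{theorem}\label{th:res}
Suppose that Assumptions~\ref{as:K} and \ref{as:u} hold, $u_t$ is white noise, $1/m_n+m_n/n\to0$ and $\hat\theta_n-\theta_0=O_p(n^{-1/2})$. Then, in both models,
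\[\frac{nT_{1n}-C_n(K)}{\sqrt{2D_n(K)}}\to_DN(0,1).\]
\end{theorem}

\begin{remark}
Theorems 3.1 and 3.2 of Shao (2011) give this conclusion under the stronger conditions described in the Introduction, with a known mean in the FARIMA case. His Remark 3.3 suggests that estimating the mean affects the limit when $d_0\ge1/4$. Theorem~\ref{th:res} shows that it does not. The error $\bar Y_n-\mu=O_p(n^{d_0-1/2})$ enters $\hat u_t$ with a factor of order $t^{-d_0}$, which compensates for its slow rate. For FARIMA residuals and a fixed number of lags, see Boubacar Ma\"inassara et al.\ (2019).
\end{remark}

\section{Conclusions}\label{sec:con}

Hong's test is valid for short memory white noise under the same moment and bandwidth conditions that Hong used for iid data. The moment and dependence conditions are optimal for a theorem covering all bandwidths, although they need not be necessary for a particular process. We have not treated the endpoint $p=p^*(\beta)$ in Theorem~\ref{th:mom}, nor residuals when the fourth moment is infinite or $m_n$ is proportional to $n$.

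\bigskip
\centerline{REFERENCES}
\medskip

\rf Bhattacharjee, M., A. Bose \& R. Srivastava (2021). A white noise test under weak conditions. {\it Journal of Statistical Planning and Inference} 211, 362--390.
\rf Boubacar Ma\"inassara, Y., Y. Esstafa \& B. Saussereau (2019). Diagnostic checking in FARIMA models with uncorrelated but non-independent error terms. arXiv:1912.00013.
\rf Box, G. E. P. \& D. A. Pierce (1970). Distribution of residual autocorrelations in autoregressive-integrated moving average time series models. {\it Journal of the American Statistical Association} 65, 1509--1526.
\rf Burkholder, D. L. (1973). Distribution function inequalities for martingales. {\it Annals of Probability} 1, 19--42.
\rf Deo, R. S. \& W. W. Chen (2000). On the integral of the squared periodogram. {\it Stochastic Processes and their Applications} 85, 159--176.
\rf Francq, C., R. Roy \& J.-M. Zako\"ian (2005). Diagnostic checking in ARMA models with uncorrelated errors. {\it Journal of the American Statistical Association} 100, 532--544.
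\rf Guay, A., E. Guerre \& \v S. Lazarov\'a (2013). Robust adaptive rate-optimal testing for the white noise hypothesis. {\it Journal of Econometrics} 176, 134--145.
\rf Hong, Y. (1996). Consistent testing for serial correlation of unknown form. {\it Econometrica} 64, 837--864.
\rf Hong, Y. \& Y. J. Lee (2003). Consistent testing for serial correlation of unknown form under general conditional heteroscedasticity. Preprint.
\rf Hyt\"onen, T., J. van Neerven, M. Veraar \& L. Weis (2016). {\it Analysis in Banach Spaces}, Vol.\ I. Springer.
\rf Liu, W. \& W. B. Wu (2010). Asymptotics of spectral density estimates. {\it Econometric Theory} 26, 1218--1245.
\rf Ljung, G. M. \& G. E. P. Box (1978). On a measure of lack of fit in time series models. {\it Biometrika} 65, 297--303.
\rf Romano, J. P. \& L. A. Thombs (1996). Inference for autocorrelations under weak assumptions. {\it Journal of the American Statistical Association} 91, 590--600.
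\rf Shao, X. (2011). Testing for white noise under unknown dependence and its applications to diagnostic checking for time series models. {\it Econometric Theory} 27, 312--343. We follow the numbering of arXiv:0906.5179.
\rf von Bahr, B. \& C.-G. Esseen (1965). Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. {\it Annals of Mathematical Statistics} 36, 299--303.
\rf Wu, W. B. (2005). Nonlinear system theory: another look at dependence. {\it Proceedings of the National Academy of Sciences} 102, 14150--14154.
\rf Xiao, H. \& W. B. Wu (2014). Portmanteau test and simultaneous inference for serial covariances. {\it Statistica Sinica} 24, 577--599. See also arXiv:1105.3423.

\section{Technical Appendices}\label{sec:tech}

We take $\sigma^2=1$, write $m=m_n$, and drop the argument $K$ from $C_n,\dots,F_n$. Let $\mathcal F_i$ be generated by $(\eps_s,\eps_s')$, $s\le i$, and let $\PP_i=\E(\cdot|\mathcal F_i)-\E(\cdot|\mathcal F_{i-1})$. A star denotes the exchange of $\eps_0$ and $\eps_0'$. This operation preserves distributions and commutes with every $\PP_i$. If $X$ is a function of $(\eps_s)$, then
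\begin{equation}\label{eq:P0}
\PP_0X=\E(X-X^*\,|\,\eps_s,\ s\le0).
\end{equation}
Let $\cS$ be the linear space of centered $\LL^4$ processes $a$ of the form (\ref{eq:causal}) with $\Theta(a):=\Theta_4(a)<\infty$, and put $\delta_a(k)=\|a_k-a_k^*\|_4$ for $k\in\Z$. By (\ref{eq:P0}),
\[\|\PP_ia_t\|_4\le\delta_a(t-i),\qquad a_t=\sum_i\PP_ia_t,\qquad\sum_h|\E a_0b_h|\le\Theta_2(a)\Theta_2(b).\]
For sequences $x,y$ put $A_j(x,y)=\sum_{t=j+1}^nx_ty_{t-j}$ and $\bar A_j=A_j-\E A_j$. Let $X_j=n^{-1/2}\bar A_j(u,u)$.

We use three known inequalities. In them, $W=\sum_id_i$ is a sum of martingale differences and $S(W)=(\sum_id_i^2)^{1/2}$.
\begin{itemize}
\item[(M1)] $\|W\|_p\asymp\|S(W)\|_p$ for $1<p<\infty$, and $\|W\|_1\le C\|S(W)\|_1$. These are the inequalities of Burkholder and Davis; see Burkholder (1973).
\item[(M2)] For a finite family $(W_\iota)$ with a common filtration and $1<p<\infty$,
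\[\Big\|\Big(\sum_\iota W_\iota^4\Big)^{1/4}\Big\|_p\le C_p\Big\|\Big(\sum_\iota S(W_\iota)^4\Big)^{1/4}\Big\|_p .\]
This is the unconditionality of $\ell^4$-valued martingale differences (the UMD property), followed by the Kahane--Khintchine inequality; see Hyt\"onen et al.\ (2016, Chapters 3 and 4).
\item[(M3)] $\E|W|^q\le2\sum_i\E|d_i|^q$ for $1\le q\le2$ [von Bahr and Esseen (1965)].
\end{itemize}

Appendix A proves the main inequality. Appendix B proves Theorems~\ref{th:null} and \ref{th:gen}, Appendix C proves Theorems~\ref{th:dep} and \ref{th:mom}, and Appendix D proves Theorem~\ref{th:res}. The use of the projections $\PP_i$ and of finitely dependent approximations follows Wu (2005), Liu and Wu (2010), Shao (2011) and Xiao and Wu (2014).

\subsection{Appendix A}

\begin{proposition}\label{prop:main}
There is an absolute constant $C$ such that, for all $n$, all $a^1,\dots,a^4\in\cS$ and all real $w_1,\dots,w_{n-1}$,
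\[\Big\|\sum_{j=1}^{n-1}w_j\Big\{\bar A_j(a^1,a^2)\bar A_j(a^3,a^4)-\sum_{t,s=j+1}^n\E(a^1_ta^3_s)\E(a^2_ta^4_s)\Big\}\Big\|_1\le Cn|w|_2\prod_{l=1}^4\Theta(a^l).\]
\end{proposition}

We need three lemmas. Bounds like those in the first are standard; compare Liu and Wu (2010).

\begin{lemma}\label{lem:basic}
Let $a,b\in\cS$, and let $c$ be a deterministic square summable array.

(a) $\|\sum_tc_ta_t\|_4\le C\Theta(a)|c|_2$.

(b) $\|\sum_{t,s}c_{ts}(a_tb_s-\E a_tb_s)\|\le C\Theta(a)\Theta(b)|c|_2$.

(c) If $f_t=f((\eps_{t+k})_{k\in\Z})\in\LL^2$, then $\|\sum_tc_t(f_t-\E f_t)\|\le|c|_2\big\|\sum_q|\PP_0f_q|\big\|$. Also, $\sum_{q\in I}\|\PP_0f_q\|\le(\#I)^{1/2}\|f_0\|$ for every finite $I\subset\Z$.
\end{lemma}

\begin{proof}
We may assume that $c$ has finite support. For (a), apply (M1) to $\sum_tc_t\PP_{t-k}a_t$ and sum over $k$.

For (b), replace $\eps_i$ by $\eps_i'$. By (a), the quadratic form changes in $\LL^2$ by at most
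\[C\Theta(b)\sum_t\delta_a(t-i)|c_{t\cdot}|_2+C\Theta(a)\sum_s\delta_b(s-i)|c_{\cdot s}|_2 .\]
This bounds the norm of its projection $\PP_i$. Sum the squares over $i$ and use Young's convolution inequality.

For (c), orthogonality of the projections and stationarity show that the squared norm equals
$\sum_{q,q'}\E(\PP_0f_q\PP_0f_{q'})\sum_ic_{i+q}c_{i+q'}$, and the inner sum is at most $|c|_2^2$ in modulus. The last assertion follows from $\sum_q\|\PP_0f_q\|^2\le\|f_0\|^2$.
\end{proof}

Put $\Gamma(X,Y)=\sum_i\PP_iX\,\PP_iY$. For centered $X,Y\in\LL^4$ we have $\E\Gamma(X,Y)=\E XY$, and $\|\Gamma(X,X)\|\le C\|X\|_4^2$ by (M1). The next lemma controls all lags together. We order the innovations by their influence rather than by time, so that no rate of decay is needed.

\begin{lemma}\label{lem:diag}
Let $\Theta(a),\Theta(b)\le1$ and $\Psi_j=\sum_{q\in\Z}|\PP_0\Gamma(a_q,b_{q-j})|$. Then $\sum_{j\in\Z}\|\Psi_j\|^2\le C$.
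\end{lemma}

\begin{proof}
Put $\delta(k)=\delta_a(k)+\delta_b(k)+2^{-|k|}$ and $\zeta(j)=\sum_k\delta(k)\delta(k-j)$. Both sequences are positive, their sums are bounded by absolute constants, and $\|\Gamma(a_q,b_{q-j})\|\le\zeta(j)$. Arrange each in nonincreasing order. Let $r_\delta(k)$ and $r_\zeta(j)$ be the resulting ranks, and let $\delta_{(N)}$ be the value of $\delta$ of rank $N$. Then
\begin{equation}\label{eq:cond}
\sum_{N=1,2,4,\dots}N\delta_{(N)}\le C,\qquad\sum_jr_\zeta(j)\zeta(j)^2\le\Big(\sum_j\zeta(j)\Big)^2\le C .
\end{equation}

{\it Step 1.} Let $T,J\subset\Z$ have at most $N$ elements each, and let $\|Z_q\|_4\le z$ for $q\in T$. We claim that
\begin{equation}\label{eq:claim}
\Big(\sum_{j\in J}\Big\|\sum_{q\in T}|\Gamma(Z_q,b_{q-j})|\Big\|^2\Big)^{1/2}\le CNz .
\end{equation}
First replace $b$ by a stationary process $v$ such that $v_t$ is a function of $(\eps_{t-k})_{k\in I}$, where $\#I=M$. Then $\PP_iv_t=0$ unless $t-i\in I$. By the Cauchy--Schwarz inequality,
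$(\sum_{q\in T}|\Gamma(Z_q,v_{q-j})|)^2\le U_jV_j$, where
\[U_j=\sum_{q\in T}\sum_{k\in I}(\PP_{q-j-k}Z_q)^2,\qquad V_j=\sum_{q\in T}\Gamma(v_{q-j},v_{q-j}).\]
Let $\Sigma=\sum_{q\in T}\Gamma(Z_q,Z_q)$, so that $\|\Sigma\|\le CNz^2$. We have $U_j\le\Sigma$ and $\sum_jU_j\le M\Sigma$, and hence $\sum_jU_j^2\le M\Sigma^2$. Also $\E V_j\le N\|v_0\|_4^2$, and Lemma~\ref{lem:basic}(c) gives $\var V_j\le CNM\|v_0\|_4^4$. Therefore
\[\sum_{j\in J}\E U_jV_j\le M\,\E\Sigma\,\max_j\E V_j+M^{1/2}\|\Sigma\|\Big(\sum_{j\in J}\var V_j\Big)^{1/2}\le CN^2z^2M\|v_0\|_4^2 .\]
So for $v$ the left side of (\ref{eq:claim}) is at most $CNzM^{1/2}\|v_0\|_4$.

Now reveal the variables $\eps_{t-k}$ one at a time, in the order of $r_\delta(k)$. This writes $b_t$ as a sum of martingale differences, the $i$th of which has $\LL^4$ norm at most $\delta_{(i)}$. For $M=1,2,4,\dots$, let $v_t^{(M)}$ be the sum of those with $M\le i<2M$. It depends on fewer than $2M$ innovations, and $\|v_0^{(M)}\|_4\le CM^{1/2}\delta_{(M)}$ by (M1). Summing over $M$ and using (\ref{eq:cond}) proves (\ref{eq:claim}).

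{\it Step 2.} Write $\Psi_j=\Psi_j'+\Psi_j''$, where $\Psi_j'$ contains the terms with $r_\delta(q)\le r_\zeta(j)$ or $r_\delta(q-j)\le r_\zeta(j)$. By Lemma~\ref{lem:basic}(c), $\|\Psi_j'\|^2\le2r_\zeta(j)\zeta(j)^2$, which is summable by (\ref{eq:cond}). For $\Psi_j''$ we use (\ref{eq:P0}) and the identity
\[\Gamma(X,Y)-\Gamma(X,Y)^*=\Gamma(X-X^*,Y)-\Gamma(X,Y-Y^*)^* .\]
They give
\[\|\Psi_j''\|\le\Big\|\sum_{q:\,r_\delta(q)>r_\zeta(j)}|\Gamma(a_q-a_q^*,b_{q-j})|\Big\|+\Big\|\sum_{q:\,r_\delta(q)>r_\zeta(j)}|\Gamma(b_q-b_q^*,a_{q+j})|\Big\| .\]
Split each sum into the blocks $N\le r_\delta(q)<2N$, $N=1,2,4,\dots$. Such a block occurs only for the fewer than $2N$ lags with $r_\zeta(j)<2N$. By (\ref{eq:claim}) and its analogue for $a$, it contributes at most $CN\delta_{(N)}$ to $(\sum_j\|\Psi_j''\|^2)^{1/2}$. The lemma follows from (\ref{eq:cond}).
\end{proof}

Fix integers $k_1,\dots,k_4$. To each triple $(j,t,s)$ with $1\le j<t\le n$ and $j<s\le n$ we attach
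\begin{equation}\label{eq:idx}
i_1=t-k_1,\qquad i_2=t-j-k_2,\qquad i_3=s-k_3,\qquad i_4=s-j-k_4 .
\end{equation}

\begin{lemma}\label{lem:off}
Let $(x_i^l)_{i\in\Z}$, $1\le l\le4$, be martingale differences for $(\mathcal F_i)$ with $\|x^l_i\|_4\le1$. Let $Q$ be the sum of $w_jx^1_{i_1}x^2_{i_2}x^3_{i_3}x^4_{i_4}$ over the triples for which $i_1,\dots,i_4$ are distinct. Then $\|Q\|_1\le Cn|w|_2$, with $C$ absolute.
\end{lemma}

\begin{proof}
The index $i_l$ lies in $[1-k_l,n-k_l]$. Let $|x^l|_4$ be the $\ell^4$ norm over this interval, so that $\||x^l|_4\|_4\le n^{1/4}$. It suffices to treat the part of $Q$ with one fixed ordering of $i_1,\dots,i_4$. The argument below is symmetric between the pairs $(i_1,i_2)$ and $(i_3,i_4)$, and within each pair, so we let $i_1$ be the largest. Then $Q=\sum_ix_i^1W_i$, with $W_i$ measurable for $\mathcal F_{i-1}$. By (M1) and H\"older's inequality,
\[\|Q\|_1\le C\,\E(|x^1|_4|W|_4)\le Cn^{1/4}\big\||W|_4\big\|_{4/3}.\]
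We show that the last norm is at most $Cn^{3/4}|w|_2$.

Suppose that $i_2$ is the second largest index. Then $W_{i_1}=\sum_jw_jx^2_{i_2}V_{i_1,j}$ is a martingale in $i_2$. Here $V_{i_1,j}$ is zero or a partial sum of the martingale $\sum_{s>j}x^3_{i_3}x^4_{i_4}$, in which $i_3-i_4$ is a nonzero constant. By Doob's inequality, $\tilde V_j=\max_i|V_{i,j}|$ satisfies $\|\tilde V_j\|\le2n^{1/2}$. Minkowski's inequality gives
\[\Big(\sum_iS(W_i)^4\Big)^{1/2}\le|x^2|_4^2\sum_jw_j^2\tilde V_j^2 .\]
By (M2) and H\"older's inequality, $\||W|_4\|_{4/3}\le Cn^{1/4}\cdot n^{1/2}|w|_2$.

Suppose instead that the second largest index is in the other pair, say $i_3$. Then $W_{i_1}=\sum_{i_3}x^3_{i_3}V_{i_1,i_3}$ is a martingale in $i_3$, where now $V_{i_1,i_3}=\sum_jw_jx^2_{i_2}x^4_{i_4}$ and $j$ runs over a deterministic set. By the Cauchy--Schwarz inequality, $\sum_iS(W_i)^4\le|x^3|_4^4|V|_4^4$. So (M2) gives $\||W|_4\|_{4/3}\le Cn^{1/4}\||V|_4\|$. Each $V_{i_1,i_3}$ is itself a martingale in the larger of $i_2,i_4$, with one value of $j$ for each increment. By Minkowski's inequality,
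\[\Big(\sum_{i_1,i_3}S(V_{i_1,i_3})^4\Big)^{1/2}\le|w|_2^2\,|x^2|_4^2\,|x^4|_4^2 .\]
A second use of (M2) gives $\||V|_4\|\le Cn^{1/2}|w|_2$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Assume that $\Theta(a^l)=1$ for all $l$. Write $\bar A_j(a^1,a^2)=G_j+O_j$, where
\[G_j=\sum_{t=j+1}^n\{\Gamma(a^1_t,a^2_{t-j})-\E a_t^1a^2_{t-j}\},\qquad O_j=\sum_{t=j+1}^n\sum_{i\ne i'}\PP_ia^1_t\,\PP_{i'}a^2_{t-j}.\]
Similarly write $\bar A_j(a^3,a^4)=G_j'+O_j'$. Lemmas~\ref{lem:basic} and \ref{lem:diag} give $\|\bar A_j\|\le Cn^{1/2}$ and $\sum_j(\|G_j\|^2+\|G_j'\|^2)\le Cn$. By the Cauchy--Schwarz inequality we may therefore replace the product of the two $\bar A_j$ by $O_jO_j'$, at a cost of $Cn|w|_2$.

For $k_1,\dots,k_4\ge0$ put $x^l_i=\PP_ia^l_{i+k_l}$ and $\pi_k=\prod_l\delta_{a^l}(k_l)$, so that $\sum_k\pi_k=1$. In the notation (\ref{eq:idx}),
\[\sum_jw_jO_jO_j'=\sum_{k_1,\dots,k_4}\ \sum_{j,t,s}w_jx^1_{i_1}x^2_{i_2}x^3_{i_3}x^4_{i_4}{\bf 1}(i_1\ne i_2,\ i_3\ne i_4).\]
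Fix $k_1,\dots,k_4$. No three indices can coincide, so there are four cases.

\begin{enumerate}
\item {\it The indices are distinct.} By Lemma~\ref{lem:off}, the sum of these terms has $\LL^1$ norm at most $Cn|w|_2\pi_k$.
\item {\it Exactly two indices coincide.} They belong to different pairs. Fix their common value, in at most $n$ ways. The other two indices are then distinct, and each is an injective function of $j$. Split the sum over $j$ according to which is larger. In each part, the products of these two remaining factors are orthogonal. The Cauchy--Schwarz inequality again gives $Cn|w|_2\pi_k$.
\item {\it $i_1=i_4$ and $i_2=i_3$.} These equations determine $j$ and $t-s$. There are at most $n$ terms, and the same bound holds.
\item {\it $i_1=i_3$ and $i_2=i_4$.} Here $t-s$ is determined, and the condition $i_1\ne i_2$ excludes at most one $j$. We may drop this condition at a cost of $n|w|_2\pi_k$.
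\end{enumerate}
After summation over $k_1,\dots,k_4$, only the fourth case remains, and it equals
\[\sum_jw_j\sum_{t,s=j+1}^n\Gamma(a^1_t,a^3_s)\Gamma(a^2_{t-j},a^4_{s-j}).\]
Fix $h=t-s$, and put $\xi_t=\Gamma(a^1_t,a^3_{t-h})$ and $\eta_t=\Gamma(a^2_t,a^4_{t-h})$. Write
\[\xi_t\eta_{t-j}-\E\xi_0\E\eta_0=\xi_t(\eta_{t-j}-\E\eta_0)+(\xi_t-\E\xi_0)\E\eta_0 .\]
Apply Lemmas~\ref{lem:basic}(c) and \ref{lem:diag} to the sum over $j$ in the first term, and to the sum over $t$ in the second. The total $\LL^1$ norm is at most $Cn\|\xi_0\|\,|w|_2+Cn^{1/2}|\E\eta_0|\,|w|_1$. Finally, $|w|_1\le n^{1/2}|w|_2$, and the sums over $h$ of $\|\xi_0\|$ and $|\E\eta_0|$ are at most one.
\end{proof}

\subsection{Appendix B}

Set $w_j=0$ for $j\ge n$. Assumption~\ref{as:K} implies, for $M\ge1$ and large $n$,
\begin{equation}\label{eq:w}
\begin{gathered}
0\le w_j\le C,\qquad|w|_1\le Cm,\qquad w_j\ge\tfrac12\ \text{ for } j\le cm,\\
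\sum_{j>Mm}w_j^2\le Cm/M,\qquad\sum_j(w_{j+1}-w_j)^2=o(m).
\end{gathered}
\end{equation}
The last property holds because $K^2$ is Riemann integrable on bounded intervals. In particular, $D_n\asymp m$.

For a process $a$ and arbitrary weights $w$, let $g_t$ be as in Section~\ref{sec:obs}. Define $\mu_n(a,w)$ and $\nu(a)$ like $\mu_n$ and $\nu$, with $R_a$ in place of $\rho_u$. Put $\xi_{t,h}=a_ta_{t-h}-R_a(h)$ and
\begin{align*}
\Xi_n(a,w)&=\frac1n\sum_jw_j\bar A_j(a,a)^2-\mu_n(a,w)\Big\{1+\frac2n\bar A_0(a,a)\Big\},\\
\Lambda_n(a,w)&=\frac1n\sum_{t=1}^n\Big\{g_t\sum_hR_a(h)\xi_{t,h}-2\mu_n(a,w)\xi_{t,0}\Big\},\\
J_n(w)&=\frac2{n^2}\sum_{j,h\ge1}(w_j+w_h)^2(n-j-h)_+ .
\end{align*}
Expanding the square shows that $J_n(w)=2D_n+4E_n$. Also $\|\Lambda_n(u,w)\|^2=v_n$.

In the next two lemmas, $a_t$ is a centered stationary function of $\eps_{t-\ell},\dots,\eps_t$, where $\ell\ge1$. We take an integer $L>2\ell$, a fixed $M$, and $w_j'=w_j{\bf 1}(3L<j\le Mm)$. The corresponding $g_t$ is denoted by $g_t'$. Let
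\[Q^\circ(a)=\frac2n\sum_jw_j'\sum_{h>L,\ |h-j|>L}\ \sum_{t=j+h+1}^na_ta_{t-j}a_{t-h}a_{t-j-h}.\]

\begin{lemma}\label{lem:dec}
We have
\[\frac1n\sum_jw_j'A_j(a,a)^2=\mu_n(a,w')+\frac1n\sum_{t=1}^ng_t'\sum_hR_a(h)\xi_{t,h}+Q^\circ(a)+r_n,\]
where $\|r_n\|_q\le CL^3n^{-1}(nm)^{1/q}\|a_0\|_{2q}^4$ for $1\le q\le2$. The constant does not depend on $a$, $\ell$ or $L$.
\end{lemma}

\begin{proof}
The square $A_j(a,a)^2$ is the sum of $a_ta_{t-j}a_{t-h}a_{t-j-h}$ over all $t$ and $h\in\Z$ for which the four indices lie in $[1,n]$. The values $h$ and $-h$ contribute equally. The terms with $|h|>L$ and $||h|-j|>L$ give $Q^\circ(a)$. For $|h|\le L$, write the product as
\[R_a^2(h)+R_a(h)(\xi_{t,h}+\xi_{t-j,h})+\xi_{t,h}\xi_{t-j,h}.\]
The first part gives $\mu_n(a,w')$. The second gives the stated linear term if $t$ is allowed to run over $(j,n]$. This adds at most $\ell$ values of $t$ for each $j$ and $|h|\le\ell$, at a cost of $CL^2(m/n)\|a_0\|_{2q}^4$.

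There remain $O(L)$ sums $n^{-1}\sum_{t,j}w_j'Z_{t,j}$. In each, either $Z_{t,j}=\xi_{t,h}\xi_{t-j,h}$ with a fixed $|h|\le L$, or $Z_{t,j}=a_t(a_{t-j}a_{t-j-e})a_{t-2j-e}$ with a fixed $|e|\le L$. The two, respectively three, factors are independent, so $\|Z_{t,j}\|_q\le C\|a_0\|_{2q}^4$. Restrict $t$ and $j$ to fixed residue classes modulo $3L$. For fixed $t$, the $Z_{t,j}$ are martingale differences in $j$: the last factor is centered and is independent of the other factors and of all terms with smaller $j$. The same argument with the first factor shows that the sums over $j$ are martingale differences in $t$. Two applications of (M3) bound the $\LL^q$ norm of each of the $O(L^3)$ pieces by $Cn^{-1}(nm)^{1/q}\|a_0\|_{2q}^4$.
\end{proof}

\begin{lemma}\label{lem:clt}
Let $a$ be fixed and bounded, and let $L\to\infty$ with $L=o(m)$. Put $Q^\circ=Q^\circ(a)$ and $\Lambda=\Lambda_n(a,w')$. Then $Q^\circ$ and $\Lambda$ are centered and uncorrelated, and $\var Q^\circ=\nu(a)J_n(w')+o(m)$. For each $r\ge3$, the $r$th cumulants of $Q^\circ$ and of $Q^\circ+\Lambda$ are $O(m^{(r+1)/3})=o(m^{r/2})$.
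\end{lemma}

\begin{proof}
The four indices in a term of $Q^\circ$ are more than $L$ apart. Hence the term is centered and uncorrelated with every $\xi_{t,h}$, $|h|\le\ell$.

{\it Variance.} Write $Q^\circ=2n^{-1}\sum_xc(x)\prod_la_{x_l}$, where $x\in\Z^4$ runs over the lattice $x_1+x_4=x_2+x_3$. Here $c(x)=w_j'+w_h'$ if $x=(t,t-j,t-h,t-j-h)$ with $L<j<h-L$ and $j+h<t\le n$, and $c(x)=0$ otherwise. The terms indexed by $x$ and $x+e$ are uncorrelated unless all $|e_l|\le\ell$, and then the four pairs $(a_{x_l},a_{x_l+e_l})$ are independent. Thus
\begin{equation}\label{eq:varQ}
\var Q^\circ=\frac4{n^2}\sum_{e_1+e_4=e_2+e_3}\ \prod_{l=1}^4R_a(e_l)\sum_xc(x)c(x+e).
\end{equation}
We have $4n^{-2}\sum_xc(x)^2=J_n(w')+O(Lm/n)=O(m)$. For fixed $e$, (\ref{eq:w}) gives $\sum_x\{c(x+e)-c(x)\}^2=o(n^2m)$, because the boundary of the summation region contributes only $O(nm)$. This proves the variance formula.

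{\it Cumulants.} Each term of $Q^\circ$ is $O(1/n)$, and we attach to it the four points $t$, $t-j$, $t-h$, $t-j-h$, where $j\le Mm$. The $t$th term of $\Lambda$ is $O(m/n)$, and we attach to it the single point $t$. Consider the joint cumulant of $r_1$ terms of the first kind and $r_2$ of the second, where $r_1+r_2=r$. Link two points if they are within $4\ell$ of each other, and call the connected classes clusters. Different clusters involve disjoint sets of innovations. So the cumulant vanishes if some cluster has only one point, or if the terms split into two groups with no common cluster. For large $n$, the four points of a quadruple lie in different clusters, since $L\to\infty$.

If $r_1=0$, there is one cluster and the total contribution is $O(n(m/n)^r)=O(m)$. Let $r_1\ge1$. Fix the partition into $v$ clusters and the relative positions within clusters; there are $O(1)$ choices, and $2v\le4r_1+r_2$. Each quadruple imposes an affine equation on the $v$ cluster positions, with four nonzero coefficients. Order the quadruples so that each one after the first shares a cluster with an earlier one. The first brings four clusters, and each later one brings at most three new clusters. An equation that brings a new cluster is independent of the earlier equations. Every cluster meets some quadruple, so the rank is at least $1+(v-4)/3$. The homogeneous system therefore has a solution space of dimension
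\[\kappa\le(2v+1)/3\le(4r_1+r_2+1)/3 .\]

Next join the cluster of $t$ to that of $t-j$, and the cluster of $t-h$ to that of $t-h-j$, for each quadruple. Let $\kappa_0$ be the number of connected components. Each contains at least two clusters, hence at least four points, so $\kappa_0\le r$. Each has diameter $O(m)$, and translating a single component preserves all the equations. After one position in each component is chosen, there are thus $O(m^{\kappa-\kappa_0})$ ways to choose the rest. Since $m\le n$, the total contribution is at most
\[Cn^{-r}m^{r_2}\cdot n^{\kappa_0}m^{\kappa-\kappa_0}\le Cm^{\kappa-r_1}\le Cm^{(r+1)/3}.\qedhere\]
\end{proof}

The next lemma handles estimated means and, later, initial values.

\begin{lemma}\label{lem:freq}
Let $u\in\cS$ and $\lambda_1,\dots,\lambda_n\in\LL^4$. Then
\[\Big\|n^{-1/2}\sum_jw_jX_jA_j(\lambda,u)\Big\|_1\le C|w|_2\int_{-\pi}^\pi\Big\|\sum_{t=1}^n\lambda_te^{it\omega}\Big\|_4d\omega,\]
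and the same holds with $A_j(u,\lambda)$.
\end{lemma}

\begin{proof}
The random variable on the left equals
\[\frac1{2\pi}\int_{-\pi}^\pi\Big(\sum_{t=1}^n\lambda_te^{it\omega}\Big)\Big(n^{-1/2}\sum_{s=1}^nu_se^{-is\omega}\Big)\Big(\sum_jw_jX_je^{-ij\omega}\Big)d\omega .\]
By Lemma~\ref{lem:basic}, the second factor has $\LL^4$ norm at most $C$, and the third has $\LL^2$ norm at most $C|w|_2$. Apply H\"older's inequality. For $A_j(u,\lambda)$, replace $e^{-ij\omega}$ by $e^{ij\omega}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gen}]
Let $\mathcal V_n(a,w)=\nu(a)J_n(w)+\|\Lambda_n(a,w)\|^2$. Lemma~\ref{lem:basic}(b) gives $v_n\le C|w|_1^2/n$, and clearly $E_n\le|w|_1^2/n$. This proves the last assertion of the theorem and shows that $\mathcal V_n(u,w)\asymp m$. We first prove
\begin{equation}\label{eq:Xi}
\Xi_n(u,w)/\mathcal V_n(u,w)^{1/2}\to_DN(0,1).
\end{equation}

Let $a_t=\E(u_t|\eps_{t-\ell},\dots,\eps_t)$. Then $\delta_{u-a}(k)\le2\min\{\delta_u(k),\|u_0-a_0\|_4\}$, so $\Theta(u-a)\to0$ as $\ell\to\infty$, by dominated convergence. For fixed $\ell$ we may further truncate, center and rescale $a_t$. Hence, given $\epsilon\in(0,1)$, there is a bounded $a$ of this type with unit variance and $\Theta(u-a)\le\epsilon$. Take $M=\epsilon^{-2}$ and $L=\lceil\log m\rceil$. By (\ref{eq:w}), $|w-w'|_2\le C\epsilon m^{1/2}$ for large $n$.

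Both $\Xi_n$ and $\Lambda_n$ are linear in the weights, and are sums of multilinear forms in the process. By Proposition~\ref{prop:main}, Lemma~\ref{lem:basic}(b) and $|w|_1\le n^{1/2}|w|_2$, these forms are bounded by $C|w|_2$ times the product of the $\Theta$ norms of their arguments. The bound is in $\LL^1$ for $\Xi_n$ and in $\LL^2$ for $\Lambda_n$. Also, $\nu$ comes from a bounded multilinear form, and $J_n^{1/2}$ is a seminorm bounded by $C|w|_2$. Changing one argument at a time gives
\[\|\Xi_n(u,w)-\Xi_n(a,w')\|_1\le C\epsilon m^{1/2},\qquad|\mathcal V_n(u,w)-\mathcal V_n(a,w')|\le C\epsilon m,\]
with $C$ independent of $\epsilon$. By Lemma~\ref{lem:dec} with $q=2$, $\Xi_n(a,w')=Q^\circ(a)+\Lambda_n(a,w')+o_p(m^{1/2})$. For small $\epsilon$, Lemma~\ref{lem:clt} and the method of moments give (\ref{eq:Xi}) for $(a,w')$. Letting $\epsilon\to0$ proves (\ref{eq:Xi}).

It remains to pass to autocorrelations. We have $\hat R_u(0)^2=1+2\bar A_0(u,u)/n+O_p(1/n)$ and
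\[n^{1/2}\{\hat R_u(j)-(1-j/n)\rho_u(j)\hat R_u(0)\}=X_j+\Delta_j+\Delta_j',\]
where, with $1$ denoting the constant sequence,
\begin{align}
\Delta_j&=n^{-1/2}\{(n-j)\bar u^2-\bar uA_j(1,u)-\bar uA_j(u,1)\},\label{eq:Delta}\\
\Delta_j'&=-(1-j/n)\rho_u(j)\,n^{1/2}\{\hat R_u(0)-1\}.\nonumber
\end{align}
Since $\bar u=O_p(n^{-1/2})$, $\|X_j\|\le C$ and $\sum_j|\rho_u(j)|<\infty$, the quantities $|\Delta|_2$, $|\Delta'|_2$ and $\sum_jw_jX_j\Delta_j'$ are $O_p(1)$. Apply Lemma~\ref{lem:basic}(b) to the first term of (\ref{eq:Delta}), and Lemma~\ref{lem:freq} with $\lambda=1$ to the other two. The integral in that lemma is $O(\log n)$, so $\sum_jw_jX_j\Delta_j=O_p((m/n)^{1/2}\log n)$. The numerator in the theorem therefore equals $\hat R_u(0)^{-2}\{\Xi_n(u,w)+o_p(m^{1/2})\}$, and (\ref{eq:Xi}) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:null}]
Under $H_0$ we have $\mu_n=C_n$, $\nu=1$ and $v_n=n^{-2}\var(\sum_{t=1}^nc_tu_t^2)$, where $c_t=g_t-2C_n$. Here $|c_t|\le Cm$ and $|c_{t+1}-c_t|\le C$. So $(mn^2)^{-1}(\sum_{t\le n-k}c_tc_{t+k}-\sum_{t\le n}c_t^2)$ is bounded uniformly in $k\ge0$ and tends to zero for each fixed $k$. The covariances of $u_t^2$ are absolutely summable, because $\Theta_2(u^2)\le2\|u_0\|_4\Theta_4(u)$. By dominated convergence, $v_n=\tau^2F_n+o(m)$, and Theorem~\ref{th:gen} gives the limit.

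If $m/n\to0$, then $E_n+F_n=o(D_n)$, and (\ref{eq:hong}) follows. If $m\ge cn$ along a subsequence, then (\ref{eq:w}) shows that $E_n/D_n$ is bounded away from zero along it, so (\ref{eq:hong}) fails.
\end{proof}

\subsection{Appendix C}

\begin{proof}[Proof of Theorem~\ref{th:dep}]
We may assume that $\gamma_k\le1$. Put $b_k=\gamma_k/(1+\sum_{i\le k}\gamma_i)$. By the Abel--Dini theorem, $\sum_kb_k=\infty$ and $\sum_kb_k^2<\infty$. Let $\eps_t=(\eta_t,z_t)$, where $\eta_t$ is a random sign and $z_t$ is an independent standard normal variable. Define
\[u_t=\eta_t+\eta_{t-1}y_t,\qquad y_t=\sum_{k\ge0}b_kz_{t-k}.\]
This is a white noise with all moments finite, and $\delta_p(k)=C_pb_k$ for $k\ge2$. We have
\[u_tu_{t-1}=y_t+\eta_t\eta_{t-1}+\eta_t\eta_{t-2}y_{t-1}+\eta_{t-1}\eta_{t-2}y_ty_{t-1}.\]
By orthogonality, the last three terms have sums of order $O_p(n^{1/2})$. The sum $\sum_{t=2}^ny_t$ is normal, with variance $ns_n^2$, say. The covariances of $y_t$ are nonnegative and have an infinite sum, so $s_n\to\infty$, while $s_n=O(n^{1/2})$. Hence $n\hat\rho_u^2(1)/s_n^2$ converges in distribution to a positive multiple of $\chi^2(1)$. Take $m_n=\lceil s_n\rceil$. Then $nT_n\ge w_1n\hat\rho_u^2(1)$ and $w_1\to1$, whereas $C_n$ and $D_n$ are $O(s_n)$.
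\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mom}]
We first obtain an expansion for any GMC$(p)$ white noise with $8/3<p<4$ and $4/p-1<\beta$. These inequalities hold for $p^*(\beta)\le p<4$, and also for $p$ slightly below $p^*(\beta)$.

Let $q=p/2$, $\ell=\lceil\log^2n\rceil$, $L=3\ell$ and $a_t=\E(u_t|\eps_{t-\ell},\dots,\eps_t)$. Choose $M$ so that $K$ vanishes beyond $M$. By GMC$(p)$, $\|u_0-a_0\|_p$ and $\sum_h|R_a(h)-R_u(h)|$ are smaller than every power of $1/n$. Splitting into residue classes and using (M3), we get
\begin{equation}\label{eq:vbe}
\Big\|\sum_{t=1}^nc_t(u_tu_{t-j}-\E u_tu_{t-j})\Big\|_q\le CL|c|_q,\qquad0\le j\le3L .
\end{equation}
Now $|g_t-2C_n|\le Cm$ for all $t$, and $|g_t-2C_n|\le Cm^2/n$ for $Mm<t\le n-Mm$. So (\ref{eq:vbe}) gives
\begin{align}
S_n&:=\sum_{j\le3L}w_jX_j^2=O_p(L^4n^{4/p-1}),\label{eq:S}\\
\Lambda_n&:=\frac1n\sum_{t=1}^n(g_t-2C_n)(u_t^2-1)=O_p(Lm^{1+2/p}/n).\label{eq:Lam}
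\end{align}
It also gives $m\{\hat R_u(0)-1\}^2=O_p(mL^2n^{4/p-2})=o_p(m^{1/2})$, since $p>8/3$.

For the lags $j>3L$, replace $u$ by $a$ and apply Lemma~\ref{lem:dec}. Its remainder is $O_p(L^3(nm)^{2/p}/n)=o_p(m^{1/2})$, again since $p>8/3$. Returning from $(a,w')$ to $(u,w)$ in the constant and linear terms costs $O_p(L)$. Thus
\[\sum_jw_jX_j^2-C_n\hat R_u(0)^2=S_n+\Lambda_n+Q^\circ(a)+o_p(m^{1/2}).\]

We claim that $Q^\circ(a)/(2D_n)^{1/2}\to_DN(0,1)$. As in the proof of Theorem~\ref{th:gen}, choose a fixed bounded $a'$, depending on finitely many innovations, with $\Theta_2(u-a')\le\epsilon$. Then $\Theta_2(a-a')\le\epsilon$ for large $n$, and $|\nu(a')-1|\le C\epsilon$. Formula (\ref{eq:varQ}) remains true with a different process $a^l$ in each of the four positions, with $R_{a^l}(e_l)$ in place of $R_a(e_l)$. Its right side is then at most $Cm\prod_l\Theta_2(a^l)^2$. Hence $\|Q^\circ(a)-Q^\circ(a')\|\le C\epsilon m^{1/2}$. Since $J_n(w')=2D_n+o(m)$, the claim follows from Lemma~\ref{lem:clt} for $a'$.

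In particular, $\sum_jw_jX_j^2=O_p(m)$. The mean correction (\ref{eq:Delta}) satisfies $\sum_jw_j\Delta_j^2=O_p(m/n)$ for any white noise, so it is negligible by the Cauchy--Schwarz inequality. We conclude that
\begin{equation}\label{eq:exp}
\hat R_u(0)^2(nT_n-C_n)=S_n+\Lambda_n+Q^\circ(a)+o_p(m^{1/2}).
\end{equation}

(a) We may assume that $p<4$. The bound (\ref{eq:S}) is $o_p(m^{1/2})$ when $p>8/(2+\beta)$, and (\ref{eq:Lam}) is $o_p(m^{1/2})$ when $p>4\beta/(2-\beta)$. So (\ref{eq:exp}) gives (\ref{eq:hong}).

(b) Take $\alpha\in(p,p^*(\beta))$ close to $p^*(\beta)$. Let $V_t$ be iid with $P(V_t>x)=x^{-\alpha}$ for $x\ge1$, and let $\eta_t$ be independent random signs. After rescaling to unit variance, the expansion (\ref{eq:exp}) applies to both examples below, with any exponent slightly less than $\alpha$. We use the fact that, given the moduli of its terms, a sum with independent random signs is at least as large in modulus as its largest term with probability at least $1/2$.

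If $8/(2+\beta)>4\beta/(2-\beta)$, let $u_t=\eta_t\max(V_t,V_{t-1})$. Then $\Lambda_n=o_p(m^{1/2})$. The signs $\eta_t\eta_{t-1}$ are independent and $|u_tu_{t-1}|\ge V_{t-1}^2$. Hence $S_n\ge w_1X_1^2\ge cn^{4/\alpha-1}$ with probability bounded away from zero, and $n^{4/\alpha-1}/m^{1/2}\to\infty$.

Otherwise let $u_t=\eta_tV_t$. Then $\E S_n=O(L)$. Since $g_t\le|w|_1+Ct$ and $2C_n=(2+o(1))|w|_1$, we have $|g_t-2C_n|\ge cm$ for $t\le cm$. The difference between $\Lambda_n$ and an independent copy is a sum of independent symmetric terms. With probability bounded away from zero, its modulus therefore exceeds $cm^{1+2/\alpha}/n$, and $m^{1/2+2/\alpha}/n\to\infty$. So $\Lambda_n/m^{1/2}$ is not bounded in probability. In both cases (\ref{eq:exp}) gives the assertion.
\end{proof}

\subsection{Appendix D}

\begin{proof}[Proof of Theorem~\ref{th:res}]
Take $\mu=0$, put $d_0=0$ in the ARMA case, and write $e_k=e_k(\theta_0)$. The $e_k(\theta)$ are the convolution of the coefficients of $(1-z)^d$ with a geometrically decaying sequence. Near $\theta_0$, they and their first two derivatives are uniformly $O(k^{-1-\epsilon})$ for some $\epsilon>0$; see Lemma 5.7 of Shao (2011). The same representation gives the standard bounds
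\begin{gather*}
|e_k|\le Ck^{-1-d_0},\qquad|e_{k+1}-e_k|\le Ck^{-2-d_0},\qquad\Big|\sum_{k<t}e_k\Big|\le Ct^{-d_0},\\
|\cov(Y_0,Y_k)|\le C(1+k)^{2d_0-1},\qquad\hat\mu=O_p(n^{d_0-1/2}).
\end{gather*}
The effect of the initial values is $\iota_t=-\sum_{i\ge0}e_{t+i}Y_{-i}$, a linear combination of $u_s$, $s\le0$. It satisfies
\begin{equation}\label{eq:iota}
\|\iota_t\|_4\le Ct^{-1/2},\qquad\|\iota_{t+1}-\iota_t\|_4\le Ct^{-3/2}.
\end{equation}
Indeed, the $\LL^4$ and $\LL^2$ norms are equivalent on the linear span of the $u_s$, by Lemma~\ref{lem:basic}(a). For $d_0>0$, the $\LL^2$ bounds follow by expanding the square and using $\sum_{k\ge0}(x+k)^{-l-d_0}(1+k)^{2d_0-1}\le Cx^{d_0-l}$ for $x\ge1$ and $l=1,2$. In the ARMA case, $\|\iota_t\|_4$ decays geometrically.

Put $\lambda_t=\hat u_t-\bar{\hat u}-u_t$. By Taylor's formula, $\lambda$ is $\iota$ plus a finite linear combination, with $O_p(1)$ coefficients, of sequences of three types:
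\begin{itemize}
\item[(i)] $x_t=n^{-1/2}\sum_{k=1}^{t-1}\dot e_kY_{t-k}$, where $\dot e_k$ is a partial derivative of $e_k(\theta)$ at $\theta_0$;
\item[(ii)] deterministic $x$ with $|x|_2\le C$, namely $n^{d_0-1/2}\sum_{k<t}e_k$, $n^{-1/2}\sum_{k<t}\dot e_k$ and the constant $n^{-1/2}$;
\item[(iii)] the Taylor remainder, for which $|x|_2=O_p(n^{-1/2})$.
\end{itemize}
The constant sequence accounts for $\bar{\hat u}$. This average is $O_p(n^{-1/2})$, because $\iota$ and the other sequences have $\ell^1$ norm $O_p(n^{1/2})$. We have
\begin{equation}\label{eq:Rhat}
n^{1/2}\hat R_{\hat u}(j)=X_j+n^{-1/2}\{A_j(\lambda,u)+A_j(u,\lambda)+A_j(\lambda,\lambda)\},\qquad j\ge1 .
\end{equation}
Call $(\Delta_j)$ negligible if $\sum_jw_j\Delta_j^2$ and $\sum_jw_jX_j\Delta_j$ are both $o_p(m^{1/2})$. This property is preserved by sums and by $O_p(1)$ multiples. Since $\sum_jw_jX_j^2=O_p(m)$, it holds whenever $\sum_jw_j\Delta_j^2=o_p(1)$.

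{\it Terms linear in $\lambda$.} Let $\Delta_j$ be $n^{-1/2}A_j(x,u)$ or $n^{-1/2}A_j(u,x)$. For type (ii), $\E\Delta_j^2\le C/n$. For type (iii), $\max_j|\Delta_j|\le n^{-1/2}|x|_2|u|_2=O_p(n^{-1/2})$. Both are negligible, since $m/n\to0$. If each $x_t$ is a linear combination of the $u_s$ with deterministic coefficients, Lemma~\ref{lem:basic}(b) gives
\begin{equation}\label{eq:varD}
\var\Delta_j\le Cn^{-1}\sum_t\|x_t\|^2 .
\end{equation}
For type (i), $\Delta_j-\E\Delta_j$ is therefore negligible. Moreover, $\E\Delta_j$ is $0$ or $(1-j/n)c_j$, where $c\in\ell^2$ is the convolution of $(\dot e_k)$ with the moving average coefficients of $Y_t$. Hence $\sum_jw_j(\E\Delta_j)^2=O(1)$, and $\sum_jw_jX_j\E\Delta_j=O_p(1)$ by Lemma~\ref{lem:basic}(b).

For $\iota$, and for its restriction to any set of times, $\E\Delta_j=0$. By (\ref{eq:iota}) and (\ref{eq:varD}), $\sum_jw_j\Delta_j^2=O_p(m\log n/n)=o_p(m^{1/2})$. Split $\iota$ at $N=\lfloor n/m\rfloor\to\infty$. The part with $t\le N$ has $\sum_jw_j\Delta_j^2=O_p(N^{-1}\log N)=o_p(1)$. For the other part, (\ref{eq:iota}) and summation by parts give
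\[\Big\|\sum_{N<t\le n}\iota_te^{it\omega}\Big\|_4\le C\min\{N^{-1/2}|\omega|^{-1},\ |\omega|^{-1/2}\};\]
for the second bound, the terms with $t\le1/|\omega|$ are estimated by the triangle inequality. The integral of the right side tends to zero, so this part is negligible by Lemma~\ref{lem:freq}.

{\it The quadratic term.} Write $\lambda=x+y$ with $x_t=\iota_t{\bf 1}(t\le m)$. Then
\[|x|_1^2=O_p(m),\qquad|x|_{4/3}^4=O_p(m),\qquad|y|_2^2=O_p(\log(n/m)).\]
By Young's inequality, $\sum_jA_j(x,x)^2\le|x|_{4/3}^4$ and $\sum_j\{A_j(x,y)^2+A_j(y,x)^2\}\le|x|_1^2|y|_2^2$. Also $|A_j(y,y)|\le|y|_2^2$. Hence
\[n^{-1}\sum_jw_jA_j(\lambda,\lambda)^2=O_p\{(m/n)\log^2(n/m)\}=o_p(1).\]

By (\ref{eq:Rhat}), we have shown that $n\sum_jw_j\hat R_{\hat u}^2(j)=\sum_jw_jX_j^2+o_p(m^{1/2})$. The same estimates at $j=0$, with $|\lambda|_2^2=O_p(\log n)$, give $\hat R_{\hat u}(0)=1+O_p(n^{-1/2})$. Since $m/n^{1/2}=o(m^{1/2})$, it follows that
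\[nT_{1n}-C_n=\sum_jw_jX_j^2-C_n+o_p(m^{1/2})=\Xi_n(u,w)+o_p(m^{1/2}).\]
The theorem now follows from (\ref{eq:Xi}), because $\mathcal V_n(u,w)=2D_n+o(m)$.
\end{proof}

\end{document}
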